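\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\newcommand{\e}{\epsilon}
\newcommand{\sr}{\mathsf r}
\newcommand{\Laff}{L_{\mathrm{aff}}}
\DeclareMathOperator{\Ad}{Ad}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\begin{document}

\title{Total positivity and the other positivities of a simply laced group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the closed submonoids of a split simply laced group $G$ which, like the totally nonnegative monoid $G_{\ge0}$, have interior points, contain the positive part of a maximal torus and are generated by one-parameter submonoids. We classify them, except that one explicit configuration in type $E_8$ is left undecided. New infinite families and sporadic examples appear. We deduce a converse to the theorem of Gantmacher--Krein and Lusztig: among these monoids, $G_{\ge0}$ is characterized by the eigenvalues of its elements.
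\end{abstract}

\maketitle

\section*{Introduction}

Let $G$ be the group of real points of a split, simply connected, almost simple group of simply laced type and of rank at least $2$. The monoid $G_{\ge0}$ of \cite{Lu94} is generated by the positive part $T_{>0}$ of a maximal torus and by one half of each of the root subgroups attached to the simple roots and their negatives. For matrices this description is due to Loewner \cite{Lo}. The following facts are known.

(a) The eigenvalues of an element of $G_{\ge0}$ in any representation are positive. This is proved in \cite{Lu94,Lu19} and extends work of Gantmacher and Krein \cite{GK}.

(b) Every regular semisimple class with positive eigenvalues meets $G_{>0}$, see \cite[\S2]{HL}.

(c) The monoid $G_{\ge0}$ determines the weak pinning from which it is built, see \cite[\S1]{HL}.

These results start from a pinning and arrive at conjugacy classes. Here we go in the opposite direction. We ask which halves of root subgroups generate a proper submonoid at all, and whether (a) forces them to come from a pinning.

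Call a closed submonoid $S\ne G$ a \emph{Loewner monoid} if it has interior points, contains $T_{>0}$, and is topologically generated by the one-parameter submonoids which it contains. We prove (Theorem \ref{main2}):

(d) \emph{A Loewner monoid whose elements have positive eigenvalues is $G_{\ge0}$ for some weak pinning. It is enough to assume that the spectral radius is always an eigenvalue in two adjacent fundamental representations.}

This comes out of a classification (Theorem \ref{main1}). Every Loewner monoid has the Perron--Frobenius property in some fundamental representation, and for each fundamental representation we find the largest possible sets of generators. The answer is usually the affine Dynkin diagram. In type $D$ there are three further infinite families. In types $E_6$ and $E_7$ there are four sporadic monoids. Three of them are governed by the Petersen graph, the subdivided tetrahedron and the Fano plane.

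The classification falls short at one point. In type $E_8$ there is a configuration of ten pairs of roots which passes all our tests, and we do not know whether it generates a proper submonoid (\S\ref{open}). Statement (d) does not depend on this. We do not treat groups which are not simply laced.

In type $A$ the monoids in our list are familiar. They come from nonnegative matrices and from the cyclic systems of Mallet-Paret and Smith \cite{MPS}; see also \cite{WM}, and \cite{LP} for loop groups. The idea of attaching a set of simple roots to a semigroup with interior points is due to San Martin and Tonelli \cite{ST}, and for $SL_n$ it is related to invariant cones in \cite{CCSV}. Theorem \ref{PF} is a version of their results, which we prove directly. Guichard and Wienhard \cite{GW} classified the positive structures which are invariant under a Levi subgroup; for our $G$ their list contains total positivity alone. We ask only for invariance under $T_{>0}$. We have not found the resulting monoids of types $D$ and $E$ in the literature, but several of their root configurations are known from other problems. Two occur among the cyclotomic signed graphs of McKee and Smyth \cite{MS}. The configurations of ten roots occur in the work of Sekiguchi and his collaborators on arrangements of real lines, see \cite{SY,Se}.

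\section{Patterns and the Perron--Frobenius property}

\subsection{Notation}
The Lie group $G$ is connected. Fix a pinning $(B^+,B^-,T,x_i,y_i;i\in I)$. Let $U^\pm$ be the unipotent radical of $B^\pm$, and let $\dot w$ be a representative of an element $w$ of the Weyl group $W$. Let $\g,\ft$ be the Lie algebras of $G,T$. Let $\Phi$ be the root system, $Q\subset P$ the root and weight lattices, and $\alpha_i,\omega_i$ the simple roots and fundamental weights, numbered as in \cite{Bo}. Roots have square length $2$.

For $\mu\in P$ and $s>0$, define $s^\mu\in T_{>0}$ by $\gamma(s^\mu)=s^{(\gamma,\mu)}$. We use this in particular for $\rho=\sum_i\omega_i$. Let $V_i$ be the real irreducible representation of highest weight $\omega_i$, and set $\Omega_i=W\omega_i$. We colour the nodes of a connected Dynkin diagram with two colours, so that adjacent nodes have different colours.

\subsection{Patterns}\label{patterns}
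A \emph{ray} is a half line $\R_{\ge0}e$ with $0\ne e\in\g_\alpha$, $\alpha\in\Phi$. Its \emph{transpose} is $\R_{\ge0}f$, where $f\in\g_{-\alpha}$ and $[e,f]=\alpha^\vee$. A \emph{pattern} is a set $\Sigma$ of rays which, together with $\ft$, generates the Lie algebra $\g$. Let $M_\Sigma$ be the monoid generated by $T_{>0}$ and the exponentials of the rays of $\Sigma$, and let $G_\Sigma$ be its closure. The Chevalley generators of a pinning give a pattern for which $G_\Sigma=G_{\ge0}$. This pattern carries the same information as the weak pinning of \cite{HL}.

(a) \emph{The Loewner monoids are the monoids $G_\Sigma$ which are different from $G$.}

Let $S$ be a Loewner monoid. The set of $X\in\g$ with $\exp(\R_{\ge0}X)\subset S$ is a closed convex cone, by the Trotter formula. It contains $\ft$ and is stable under $T_{>0}$. Since $(\alpha,\beta)\le1$ for distinct roots, the limit of $s^{-2}\Ad(s^\alpha)X$ as $s\to\infty$ is the component of $X$ in $\g_\alpha$. So the cone is the sum of $\ft$ and of the rays which it contains. These rays and $\ft$ generate a self-normalizing subalgebra whose normalizer contains $S$, so they generate $\g$. Thus $S=G_\Sigma$.

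Conversely, let $\Sigma$ be a pattern and $S=G_\Sigma$. By the accessibility theorem \cite{JS}, the interior of $M_\Sigma$ is nonempty and has $1$ in its closure. This proves (a). The same fact shows that the interior $S^\circ$ of $S$ lies in $M_\Sigma$ and is a dense two-sided ideal of $S$. It is connected, since for $g,h\in S^\circ$ the connected sets $gM_\Sigma$ and $M_\Sigma h$ both contain $gh$.

\subsection{Sign systems}
A \emph{sign system} on $\Omega_i$ is a choice of nonzero vectors $v_\gamma\in V_i$ of weight $\gamma$, for $\gamma\in\Omega_i$, each taken up to a positive factor. Let $\Delta_{\gamma\delta}(g)$ be the coefficient of $v_\gamma$ in $gv_\delta$. A pattern $\Sigma$ is \emph{$i$-positive} if, for some sign system, all the $\Delta_{\gamma\delta}$ are $\ge0$ on $G_\Sigma$.

\begin{theorem}\label{PF}
Let $\Sigma$ be a pattern and $S=G_\Sigma$. For $i\in I$ the following are equivalent.
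\begin{enumerate}
\item $\Sigma$ is $i$-positive.
\item For every $g\in S$, the spectral radius of $g$ on $V_i$ is an eigenvalue.
\item Every $g\in S^\circ$ has a unique eigenvalue of largest modulus on $V_i$, and this eigenvalue is simple and positive.
\item $\Delta_{\omega_i\omega_i}$ has no zero on $S^\circ$.
\end{enumerate}
Moreover, $S\ne G$ if and only if these conditions hold for some $i$.
\end{theorem}

\subsection{An invariant set of flags}\label{flags}
Let $\mathcal B=G/B^+$ and let $x\in\mathcal B$. The open set $S^\circ x$ meets $\dot wU^-B^+$, which is contracted to $\dot wB^+$ by $T_{>0}$. So $\overline{Sx}$ contains every point $\dot wB^+$. Let $C$ be the closure of the $S$-orbit of $B^+$. It follows that $C=\overline{Sx}$, and hence $S^\circ C=S^\circ x$, for every $x\in C$.

By an \emph{$i$-line} we mean a fibre of the $\mathbb P^1$-bundle from $\mathcal B$ to the partial flag manifold attached to the minimal parabolic subgroup of type $i$.

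(a) \emph{For any $\gamma,\delta\in\Omega_i$, the function $\Delta_{\gamma\delta}$ has a zero on $S^\circ$ if and only if $C$ is a union of $i$-lines.}

Write $\gamma=u\omega_i$ and $\delta=w\omega_i$. The zero set of $\Delta_{\omega_i\omega_i}$ is the closure of $B^-\dot s_iB^+$. So if $\Delta_{\gamma\delta}$ has a zero on $S^\circ$, then the open set $S^\circ\dot wB^+\subset C$ contains $\dot u\,n\,x_i(t)\dot s_iB^+$ for some $n\in U^-$ and all small $|t|$. Apply $\dot us^\rho\dot u^{-1}$ and let $s\to\infty$. We find that $C$ contains $\dot u\,x_i(t)\dot s_iB^+$ for all $t$, so it contains an $i$-line. The union of the $i$-lines contained in $C$ is closed and $S$-stable, so it is all of $C$.

Conversely, if $C$ is a union of $i$-lines, then $S^\circ\dot wB^+=S^\circ C$ contains one. On an $i$-line the coefficient of $v_\gamma$ is a linear form in two homogeneous coordinates, so it has a zero. This proves (a).

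\subsection{Proof of Theorem \ref{PF}}
(1)$\Rightarrow$(2). Let $K$ be the closed convex cone generated by $Sv_{\omega_i}$. It spans $V_i$ and is not equal to $V_i$. The subspace $K\cap-K$ is stable under $S$, hence under $G$, so it is zero. A linear map preserving such a cone has its spectral radius as an eigenvalue \cite{Bi}.

(2)$\Rightarrow$(4). The function $\Delta_{\omega_i\omega_i}$ changes sign across $B^-\dot s_iB^+$. So if (4) fails, then $\Delta_{\omega_i\omega_i}(g)<0$ for some $g\in S$. As $s\to\infty$, the operator $s^\rho g/\omega_i(s^\rho)$ tends to an operator of rank one with eigenvalue $\Delta_{\omega_i\omega_i}(g)$. This contradicts (2).

(4)$\Rightarrow$(1). By \S\ref{flags}(a), each $\Delta_{\gamma\delta}$ has a constant nonzero sign on $S^\circ$. Choose the $v_\gamma$ so that $\Delta_{\gamma\omega_i}>0$ on $S^\circ$. For $g,h\in S^\circ$ we have
\[
\Delta_{\gamma\delta}(g)\,\Delta_{\delta\omega_i}(h)=\lim_{s\to\infty}s^{-(\delta,\delta)}\Delta_{\gamma\omega_i}(gs^\delta h)\ge0 .
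\]

(2)$\Rightarrow$(3). Write $g\in S^\circ$ as a commuting product $g_eg_hg_u$ of an elliptic, a hyperbolic and a unipotent element. Conditions (2) and (3) do not involve $T$, so for this step we may take $g_h$ to be a dominant element of $T_{>0}$. We must show that $\alpha_i(g_h)>1$. Suppose that $\alpha_i(g_h)=1$.

There is a neighbourhood $\mathcal U$ of $1$ with $\mathcal Ug^n\subset S^\circ$ for all $n\ge1$. Hence $g_h^ng_u^n\in S^\circ$ for some $n$. By the Jacobson--Morozov theorem, $g_u^n$ is a limit of elements of finite order which commute with $g_h$. So some positive power $h$ of $g_h$ lies in $S^\circ$. The subgroup $SL_2(\R)$ attached to $\alpha_i$ commutes with $h$, and it contains roots of $\alpha_i^\vee(-1)$ arbitrarily close to $1$. So $h^r\alpha_i^\vee(-1)\in S^\circ$ for some $r\ge1$. Multiplying by $s^\rho$, with $s>1$ close to $1$, gives an element of $S$ which violates (2).

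The implication (3)$\Rightarrow$(2) follows by continuity.

Condition (2) fails for $S=G$. Suppose now that (4) fails for every $i$. Then $C=\mathcal B$ by \S\ref{flags}(a), so $S^\circ x=\mathcal B$ for all $x$. Hence $S^\circ$ meets $B^+$. After squaring and multiplying by an element of $T_{>0}$, we get $u\in S^\circ\cap U^+$. For $n\in U^-$ and large $s$ we have $s^\rho ns^{-\rho}u\in S$, so $ns^{-\rho}us^\rho\in S$. In the limit, $n\in S$. In the same way $U^+\subset S$, and so $S=G$. \qed

\section{The classification}

\subsection{Coherent sets}
Fix a sign system on $\Omega_i$. A ray $\R_{\ge0}e\subset\g_\alpha$ is \emph{coherent} if
\[
e^mv_\gamma\in\R_{>0}\,v_{\gamma+m\alpha}\qquad\text{whenever }\gamma\in\Omega_i\text{ and }m=-(\gamma,\alpha)>0 .
\]
A ray is coherent if and only if its transpose is. Each $\g_\alpha$ contains at most one coherent ray, since $(\gamma,\alpha)=-1$ for some $\gamma$. The rays of an $i$-positive pattern are coherent for its sign system.

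From now on a \emph{line} is a pair $\pm\alpha$ of roots, and we name it by either root. It is \emph{coherent} if $\g_\alpha$ contains a coherent ray. A set $L$ of lines is \emph{$i$-coherent} if all its lines are coherent for one sign system on $\Omega_i$. It is \emph{full} if it generates the root system $\Phi$. We make $L$ into a graph by joining the lines which are not orthogonal. The lines of a pattern form a full set, and a full set is connected.

If $L$ is full and $i$-coherent, the coherent rays on the lines of $L$ form a pattern $\Sigma_i(L)$. By the next lemma it is well defined up to conjugation by the adjoint torus.

\begin{lemma}\label{unique}
Suppose that a full set $L$ is coherent for two sign systems $(v_\gamma)$ and $(\sigma(\gamma)v_\gamma)$, where $\sigma(\gamma)=\pm1$. Then $\sigma(\gamma)=\sigma(\omega_i)\chi(\gamma-\omega_i)$ for a character $\chi:Q\to\{\pm1\}$. In particular the two sign systems have the same coherent lines.
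\end{lemma}

\begin{proof}
For $\alpha\in L$ there is a sign $\tau_\alpha$ such that $\sigma(s_\alpha\gamma)=\tau_\alpha^{(\gamma,\alpha)}\sigma(\gamma)$ for all $\gamma$. If roots $\alpha,\beta$ have this property, then so does $s_\alpha\beta$, with the sign $\tau_\beta\tau_\alpha^{(\alpha,\beta)}$. So all roots have it. Take $\chi(\alpha_j)=\tau_{\alpha_j}$ for $j\in I$.
\end{proof}

\subsection{The main results}
Let $\Laff$ consist of the simple roots and the highest root. In types $A$ and $D$ we use the standard coordinates $\e_a$.

\begin{theorem}\label{main1}
Let $i\in I$.

\textup{(1)} Up to $W$, the maximal full $i$-coherent sets are as follows.
\begin{itemize}
\item[(a)] $A_{n-1}$, $i=1$ or $n-1$: the set of all lines.
\item[(b)] $D_n$, $i=1$: for each $p$ with $1\le p\le n/2$, the set of lines $\e_a\pm\e_b$ with $a\le p<b$. For $D_4$ and $i=3,4$: the images of these sets under triality.
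\item[(c)] $D_n$, $n\ge5$, $i=n-1$ or $n$: the set of lines $\e_a\pm\e_{a+1}$ with $a\in\Z/n$.
\item[(d)] $D_n$, $2\le i\le n-2$, $n-i$ odd: the set $\Laff$, and the \emph{M\"obius set} $\{\e_1-\e_2,\dots,\e_{n-1}-\e_n,\e_1+\e_n\}$.
\item[(e)] $E_6$, $i=1$ or $6$: one set of $8$ lines. $E_7$, $i=7$: one set of $14$ lines, whose graph is the non-incidence graph of the Fano plane.
\item[(f)] $E_6,E_7,E_8$, $i=2$: one set of $10$ lines. Its graph is, respectively, the Petersen graph, the complete graph $K_4$ with each edge subdivided once, and an octagon with pendant vertices attached to two opposite vertices.
\item[(g)] All other cases: the set $\Laff$.
\end{itemize}

\textup{(2)} The pattern $\Sigma_i(\Laff)$ is always $i$-positive. If $L$ is in the list and $(\Phi,i)\ne(E_8,2)$, then $\Sigma_i(L)$ is $i$-positive.
\end{theorem}

Together with Theorem \ref{PF} and Lemma \ref{unique}, this shows that every Loewner monoid is $G_\Sigma$ for a pattern $\Sigma$ contained in some $\Sigma_i(L)$ with $L$ in the list. Conversely, every such pattern gives a Loewner monoid, except possibly when $(\Phi,i)=(E_8,2)$.

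\begin{theorem}\label{main2}
For a Loewner monoid $S$ the following are equivalent.
\begin{enumerate}
\item $S$ is the totally nonnegative monoid of a weak pinning.
\item All elements of $S$ have only positive eigenvalues on all the $V_i$.
\item There are two adjacent nodes $i,j$ such that, for every $g\in S$, the spectral radius of $g$ is an eigenvalue both on $V_i$ and on $V_j$.
\end{enumerate}
\end{theorem}

Theorem \ref{main1} is proved in this section, and Theorem \ref{main2} in \S\ref{converse}.

\subsection{The affine diagram}

\begin{proposition}\label{affine}
For every $i$, the set $\Laff$ is $i$-coherent and $\Sigma_i(\Laff)$ is $i$-positive.
\end{proposition}

\begin{proof}
Let $U_q$ be the untwisted quantum affine algebra of $\g$, with generators $e_j,f_j$ for $j\in I\sqcup\{0\}$. Let $\mathbb V$ be Kashiwara's extremal weight module for the $i$-th fundamental weight of level zero, and let $\mathbf B$ be its global basis. We use three facts.

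(i) The module $\mathbb V$ is generated by extremal vectors $u_w\in\mathbf B$, indexed by the affine Weyl group. For each $j$, either $e_ju_w=0$ and $f_j^{(m)}u_w=u_{s_jw}$ for some $m\ge0$, or the same holds with $e_j$ and $f_j$ interchanged. Each element of the canonical basis of $U_q^+$ or $U_q^-$ sends $u_w$ into $\mathbf B\cup\{0\}$. See \cite[\S8.2]{Ka94}.

(ii) The module $\mathbb V$ has a finite dimensional quotient $\mathbb W$ over the algebra without degree operator, and the image of $\mathbf B$ is a basis of $\mathbb W$. The weights of $\mathbb W$ lie in the convex hull of $\Omega_i$, and those in $\Omega_i$ have multiplicity one. See \cite[Theorem 5.17]{Ka02}.

(iii) Since the Cartan matrix is symmetric, the structure constants of the canonical basis of $U_q^\pm$ lie in $\mathbb N[q,q^{-1}]$. See \cite[Theorem 14.4.13]{Lu93}, and \cite{GL} for the equality of the two constructions of this basis.

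By (i), $e_ju_w$ is zero or lies in $U_q^-u_{s_jw}$. So $\sum_wU_q^-u_w$ is a submodule, and it equals $\mathbb V$. Hence every element of $\mathbf B$ has the form $bu_w$, with $b$ in the canonical basis of $U_q^-$. By (iii), the matrix of each $f_j$ in $\mathbf B$ has entries in $\mathbb N[q,q^{-1}]$. By symmetry the same holds for each $e_j$.

Specialize $\mathbb W$ at $q=1$. We get a finite dimensional module for $\g[z,z^{-1}]$, with a basis in which all Chevalley generators have nonnegative matrices. Simple finite dimensional modules for a loop algebra are tensor products of evaluation modules \cite{Ra}. So the composition factor containing the weight $\omega_i$ is $V_i$, evaluated at some $z\in\R^*$. By (ii), no other composition factor has a weight in $\Omega_i$. Therefore the matrix coefficients between weights in $\Omega_i$ are the same in this factor as in the whole module. They are nonnegative on every product of Chevalley generators. After evaluation, these generators span rays on the lines of $\Laff$.
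\end{proof}

\subsection{Adding a highest root}\label{highest}
Let $\Psi\subset\Phi$ be an irreducible subsystem of rank at least $2$, with base $(\beta_j)$ and highest root $\theta$. Call a node $j$ of $\Psi$ \emph{odd} if $(\lambda,\beta_j)$ is odd for some $\Psi$-dominant $\lambda\in\Omega_i$. Odd nodes exist, since $(\gamma,\theta)=1$ for some $\gamma\in\Omega_i$.

\begin{lemma}\label{add}
Suppose that the lines $\beta_j$ are coherent for a sign system on $\Omega_i$. Then $\theta$ is coherent for it if and only if all odd nodes of $\Psi$ have the same colour.
\end{lemma}

\begin{proof}
Let $E_j\in\g_{\beta_j}$ and $F_j\in\g_{-\beta_j}$ span the coherent rays, with $[E_j,F_j]=\beta_j^\vee$. Set $n_j=\exp(F_j)\exp(-E_j)\exp(F_j)$, and define $n_w$ for $w\in W_\Psi$ by means of a reduced expression. If $m=(\gamma,\beta_j)\ge0$, then $n_jv_\gamma=F_j^mv_\gamma/m!$. Hence $v_{w\lambda}\in\R_{>0}n_wv_\lambda$ for $\Psi$-dominant $\lambda$.

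For a node $j$, choose $w$ with $w\beta_j=\theta$, and let $\sr_j$ be the ray spanned by $\Ad(n_w)E_j$. It does not depend on $w$. Indeed, the stabilizer of $\theta$ is generated by the $s_k$ with $(\beta_k,\theta)=0$, and for these $k$ the element $n_k$ acts trivially on $\g_\theta$. Since $n_{ws_j}=n_wn_j$, we obtain:

(a) \emph{Let $\lambda\in\Omega_i$ be $\Psi$-dominant, $w\beta_j=\theta$ and $c=(\lambda,\beta_j)$. If $0\ne E\in\sr_j$, then $E^cv_{s_\theta w\lambda}\in\R_{>0}v_{w\lambda}$.}

Next we show:

(b) \emph{If $j$ and $k$ are adjacent, then $\sr_j=-\sr_k$.}

Choose $u$ with $u(\beta_j+\beta_k)=\theta$. The roots $u\beta_j$ and $u\beta_k$ have inner product $1$ with $\theta$, so they are positive. Thus $\sr_k$ is spanned by $\Ad(n_un_j)E_k=-\Ad(n_u)[E_j,E_k]$, and $\sr_j$ is spanned by $-\Ad(n_u)[E_k,E_j]$. This proves (b).

By (a), if $j$ is odd, then $\sr_j$ is the only ray in $\g_\theta$ which can be coherent. With (b), this gives the ``only if'' part.

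Now suppose that all odd nodes have the same colour, and let $\sr$ be the corresponding ray. Let $V_j'$ be the $j$-th fundamental representation of the subalgebra with root system $\Psi$, and $v_j'$ a highest weight vector. By Proposition \ref{affine} and (a), the ray $\sr_j$ is coherent for the sign system $(n_wv_j')$ of $V_j'$. Let $\lambda\in\Omega_i$ be $\Psi$-dominant and $c_j=(\lambda,\beta_j)$. The submodule generated by $v_\lambda$ embeds in $\bigotimes_j(V_j')^{\otimes c_j}$, with $n_wv_\lambda\mapsto\bigotimes_j(n_wv_j')^{\otimes c_j}$. When we test $\sr$ on this vector, a factor can contribute a minus sign only if $\sr_j\ne\sr$, and then $c_j$ is even. So $\sr$ is coherent.
\end{proof}

\subsection{Cycles}
Consider an induced cycle of length $m\ge3$ in a set of lines. For suitable orthonormal vectors $\e_1,\dots,\e_m$, its lines are $\beta_k=\e_k-\e_{k+1}$ for $1\le k<m$, together with either $\e_1-\e_m$ or $\e_1+\e_m$. In the first case we call the cycle \emph{flat}; it generates a subsystem $\Psi$ of type $A_{m-1}$. In the second case we call it \emph{twisted}; it generates a subsystem $\Psi$ of type $D_m$, where $D_3=A_3$.

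\begin{lemma}\label{cycle}
For an induced cycle in an $i$-coherent set, all odd nodes of $\Psi$ have the same colour. If the cycle is twisted, this is the colour of the spin nodes; that is, an odd node $k\le m-2$ satisfies $k\not\equiv m \pmod 2$.
\end{lemma}

\begin{proof}
The flat case is contained in Lemma \ref{add}. In the twisted case, let $\lambda\in\Omega_i$ be $\Psi$-dominant, with coordinates $\lambda_1\ge\dots\ge\lambda_{m-1}\ge|\lambda_m|$. Let $k\le m-2$, $a=\lambda_k$ and $b=\lambda_{k+1}$, and suppose that $a-b$ is odd. Let $\gamma(x,y)$ be obtained from $\lambda$ by deleting the entries $a,b$, putting $x$ first and putting $y$ last. The weights $\gamma(a,b)$, $\gamma(b,a)$, $\gamma(-b,-a)$ and $\gamma(-a,-b)$ lie in $\Omega_i$.

Apply \S\ref{highest}(a) to the subsystem $A_{m-1}$ with base $(\beta_k)$ and $\theta=\e_1-\e_m$. The $(a-b)$-th power of a nonzero vector of $\sr_k$ takes $v_{\gamma(b,a)}$ to a positive multiple of $v_{\gamma(a,b)}$. The numbers $-b,-a$ are the two smallest entries of $\gamma(-b,-a)$. So the same power of a nonzero vector of $\sr_{m-1}$ takes $v_{\gamma(-a,-b)}$ to a positive multiple of $v_{\gamma(-b,-a)}$.

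Let $E'$ span the coherent ray in $\g_{\e_1+\e_m}$. It commutes with $\g_\theta$, and $(E')^{a+b}$ takes $v_{\gamma(-a,-b)}$ and $v_{\gamma(-b,-a)}$ to positive multiples of $v_{\gamma(b,a)}$ and $v_{\gamma(a,b)}$. Hence $\sr_k=\sr_{m-1}$, and $k\equiv m-1$ by \S\ref{highest}(b).
\end{proof}

We also record:

(a) \emph{A full set whose graph is a tree is $W$-conjugate to a subset of $\Laff$.}

Indeed, we can choose its roots with pairwise inner products $\le0$. Their Gram matrix is then a Cartan matrix of finite or affine type. In the affine case, one root is minus the highest root of the system generated by the others. In both cases the set contains a base of $\Phi$.

\subsection{Proof of Theorem \ref{main1} (1) in types $A$ and $D$}\label{classical}
Let $L$ be full and $i$-coherent. Let $\mathcal G$ be the connected simple graph on $\{1,\dots,n\}$ in which $a,b$ are joined when $L$ contains $\e_a-\e_b$ or $\e_a+\e_b$. Case (a) is clear, since the matrices $E_{ab}$ are nonnegative.

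\emph{Type $D_n$, $i=1$.} An odd cycle of $\mathcal G$, of length $m$, gives an induced cycle of length $m$ in $L$. If it is flat, then the nodes $1$ and $m-1$ are odd. If it is twisted, then the node $1$ is odd. Both contradict Lemma \ref{cycle}. So $\mathcal G$ is bipartite, and $L$ lies in a set of the form (b). To see that this set is coherent, realize $V_1$ by the quadratic form $\sum_{a\le p}x_ax_{-a}-\sum_{a>p}x_ax_{-a}$. The root vectors in question are then $E_{ab}+E_{-b,-a}$, where exactly one of $|a|,|b|$ is $\le p$.

In the remaining cases, apart from those obtained by triality, $\mathcal G$ has no vertex of degree $\ge3$. Indeed, three edges at one vertex give a twisted triangle. After sign changes, it generates the standard $A_3$ on four coordinates. On these coordinates some weight in $\Omega_i$ is $(1,1,0,0)$ or $\frac12(1,1,-1,-1)$. So the middle node of $A_3$ is odd, against Lemma \ref{cycle}. Thus $\mathcal G$ is a path or an $n$-cycle. With Proposition \ref{affine}, this settles type $A$.

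\emph{Type $D_n$, $n\ge5$, $i=n-1$ or $n$.} We have shown that $L$ lies in a conjugate of the set (c). Take a sign system for which the simple roots are coherent. For $a\le n-2$, the root $\e_a+\e_{a+1}$ is the highest root of the subdiagram $\{a,\dots,n\}$, whose odd nodes are spin nodes. The roots $\e_1\pm\e_n$ are the highest roots of the two subdiagrams of type $A_{n-1}$. Their odd nodes have one colour, because the number of minus signs in a weight has a fixed parity. By Lemma \ref{add}, the set (c) is coherent.

\emph{Type $D_n$, $2\le i\le n-2$.} Suppose that $a,b,c,d$ is a path in $\mathcal G$ and that $L$ contains both lines $\e_b\pm\e_c$. Then $L$ contains a twisted cycle of length $4$. The weight $(1,1,0,0)$ makes the central node of its $D_4$ odd, against Lemma \ref{cycle}. So if $\mathcal G$ is a path, only its two end edges can carry two lines, and $L$ lies in a conjugate of $\Laff$. If $\mathcal G$ is a cycle, then $L$ is a cycle of length $n$. It is twisted, since it is full, and so $n-i$ is odd by Lemma \ref{cycle}.

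Conversely, let $n-i$ be odd. Realize $V_1$ by the form $\sum x_ax_{-a}$, and order its basis cyclically as $1,\dots,n,-1,\dots,-n$. The M\"obius set has the root vectors
\[
E_{a,a+1}-E_{-a-1,-a}\quad(a<n),\qquad E_{1,-n}-E_{n,-1},
\]
and their transposes. They attach a sign to each of the $2n$ cyclically consecutive pairs, and $n$ of these signs are negative. By changing the signs of basis vectors we can make all of them positive except that of the pair $(-n,1)$, which becomes $(-1)^n=(-1)^{i-1}$. All these root vectors then have nonnegative matrices on $V_i=\Lambda^iV_1$. So the M\"obius set is $i$-coherent, and its pattern is $i$-positive. \qed

\subsection{Cycles in type $E$}\label{Ecycles}
Let $\Phi$ be of type $E$, and let $L$ be full and $i$-coherent.

(a) \emph{If $i$ is not an end node, then $L$ is a tree.}

Suppose that $L$ has an induced cycle, generating $\Psi\ne\Phi$. Fix a subsystem $\Psi_2\subset\Psi$ of type $A_2$. Some root outside $\Psi$ is not orthogonal to $\Psi$. After moving it by $W_\Psi$, we may assume that it is not orthogonal to $\Psi_2$. Together with $\Psi_2$ it generates a subsystem $\Psi_3$ of type $A_3$, and $\Psi\cap\Psi_3=\Psi_2$.

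All subsystems of type $A_3$ in $\Phi$ are conjugate \cite{Dy}. So we may assume that $\Psi_3$ has base $\alpha_a,\alpha_i,\alpha_b$, where $a,b$ are neighbours of $i$, and that $\Psi_2$ has base $\alpha_a,\alpha_i$. Then $\alpha_a$ and $\alpha_i$ are adjacent simple roots of $\Psi\cap\Phi^+$. The weights $\omega_i$ and $s_bs_i\omega_i$ pair nonnegatively with all positive roots outside $\Psi_3$. Their pairings with $(\alpha_a,\alpha_i)$ are $(0,1)$ and $(1,0)$. So both weights are $\Psi$-dominant, and two adjacent nodes are odd. This contradicts Lemma \ref{cycle}, and (a) follows.

For the end nodes, set $d=5,6,8$ for $E_6,E_7,E_8$, and fix a subsystem $D_d\subset\Phi$. By \cite{Dy}, every subsystem of type $A_{m-1}$ or $D_m$ with $3\le m\le d$ is conjugate to the standard one on $m$ of the coordinates of $D_d$, up to sign changes. The only other subsystems generated by a cycle are $A_5\subset E_6$, $A_6,A_7\subset E_7$ and $A_8\subset E_8$. The projection of $\Omega_i$ to the span of $D_d$ contains all signed permutations of the following vector, where exponents denote repetition.
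\[
\begin{array}{c|lll}
E_6& i=1,6:\ (1,0^4)& & i=2:\ (1^2,0^3)\\
E_7& i=7:\ (1,0^5)& i=1:\ (1^2,0^4)& i=2:\ (1^3,0^3)\\
E_8& i=8:\ (1^2,0^6)& i=1:\ (1^4,0^4)& i=2:\ (2,1^4,0^3)
\end{array}
\]
A flat cycle of length $7$ in $E_7$ or $9$ in $E_8$ is impossible for every $i$. Indeed $\Omega_i=-\Omega_i$, so the set of odd nodes is stable under the diagram automorphism of $A_6$ or $A_8$, which exchanges the colours.

For the vector $(1,0^{d-1})$, odd cycles of length $\le d$ are excluded exactly as in \S\ref{classical}. Hence:

(b) \emph{If $\omega_i$ is minuscule, then $L$ is bipartite.}

For the other vectors in the table, the nodes $1$ and $2$ of $A_{m-1}$ are both odd when $m\le d$. So there is no flat cycle of length $\le d$.

Now consider a twisted cycle of length $m$. For the vector $(1^c,0^{d-c})$, every node $k$ of $D_m$ with
\[
\max(1,\,c-d+m)\le k\le\min(c,\,m-2)
\]
is odd. If $m<d$, this range contains $m-2$, or else both $c-1$ and $c$. So it contains some $k\equiv m$. If $m=d$, it contains $k=c$, and $c\equiv d$ unless $i=2$. For the vector $(2,1^4,0^3)$, the same argument applied to its last seven entries gives an odd node $k\equiv m$ when $m<7$. When $m=7$, the node $1$ is odd. By Lemma \ref{cycle}, a twisted cycle can therefore occur only if $i=2$ and $m=d$.

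Finally, the roots of $E_7$ make the nodes $1$ and $4$ of $A_7$ odd. So there is no flat octagon for $(E_7,1)$. We have proved:

(c) \emph{For $(E_7,1)$, $(E_8,1)$ and $(E_8,8)$, the graph $L$ is a tree.}

(d) \emph{For $i=2$, every induced cycle of $L$ is a twisted $d$-gon, a flat hexagon in $E_6$ or a flat octagon in $E_7$. In particular $L$ has no cycle of length $<d$.}

Statements (a) and (c), the remark after Lemma \ref{cycle}, and Proposition \ref{affine} prove case (g) of Theorem \ref{main1} (1) in type $E$.

\subsection{Proof of Theorem \ref{main1} (1), case (e)}
We use the following facts from \cite[Ch.~VI, exercises to \S4]{Bo}. For $E_7$, the group $\bar Q=Q/2P$ is a symplectic space of dimension $6$ over $\mathbb F_2$. The $63$ lines correspond to its nonzero vectors, compatibly with orthogonality of distinct lines, and $W$ maps onto $Sp(\bar Q)$. The lines of $E_6\subset E_7$ correspond to the vectors on which a quadratic form $\kappa$ of Arf invariant $1$ takes the value $1$, and $W(E_6)=O(\kappa)$.

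Let $L$ be full and $i$-coherent. By \S\ref{Ecycles}(b), it lies in the union of two Lagrangian subspaces $\Lambda_1,\Lambda_2$. They are complementary, since $L$ spans $\bar Q$. Such pairs form one orbit of $Sp(\bar Q)$, and each gives $14$ lines with the stated graph.

The restrictions of $\kappa$ to $\Lambda_1$ and $\Lambda_2$ are linear. They are given by a vector of $\Lambda_2$ and a vector of $\Lambda_1$, whose pairing is the Arf invariant. The group $GL_3(\mathbb F_2)$ is transitive on pairs of vectors with pairing $1$. So the pairs $(\Lambda_1,\Lambda_2)$ also form one orbit of $O(\kappa)$, and each gives $8$ lines of $E_6$. Both minuscule orbits of $E_6$ occur in $\Omega_7$. Hence it remains only to show that one set of $14$ lines in $E_7$ is $7$-coherent.

Take a sign system for which the simple roots are coherent, and let $a_j\in\bar Q$ be the image of $\alpha_j$. Then $a_2+a_5+a_7=0$. Let $\Lambda_1=\langle a_3,a_5,a_7\rangle$ and $\Lambda_2=\langle a_1,a_4,a_6\rangle$. The odd nodes of any subsystem $D_4$ are end nodes, because $\omega_7$ is minuscule. So Lemma \ref{add} gives the following rule: if three orthogonal coherent lines have a common coherent neighbour, then their sum in $\bar Q$ is coherent.

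Apply the rule with the common neighbours $a_4$, $a_6$, $a_1$ in turn. We obtain $a_3+a_7$, then $a_3+a_5$, then $a_3+a_2$. So all lines in $\Lambda_1$ are coherent.

Next, $\alpha_2+\alpha_5+\alpha_7\in2P$ has odd pairing with every $\gamma\in\Omega_7$. So the odd nodes of the subdiagram $\{2,4,5,6,7\}$ lie in $\{2,5,7\}$. Its highest root, which has image $a_4+a_6$, is therefore coherent. Any basis of $\Lambda_2$ has a common neighbour in $\Lambda_1$. So the rule now gives $a_1+a_4+a_6$, $a_1+a_4$ and $a_1+a_6$. \qed

\subsection{Proof of Theorem \ref{main1} (1), case (f)}
Let $L$ be full and $2$-coherent, and suppose that it is not a tree. We first show that it contains a twisted $d$-gon.

By \S\ref{Ecycles}(d), we may assume that $L$ contains a flat cycle of length $2l$, where $l=d-2$ is $3$ or $4$. Some line of $L$ lies outside the corresponding $A_{2l-1}$ and is not orthogonal to it. It projects to a vector with $l$ entries $\frac12$ and $l$ entries $-\frac12$. It is joined to the cycle at the places where the sign changes, and a run of $r$ equal signs gives an induced cycle of length $r+2$. So there are two runs, of length $l$. We get an induced $d$-gon, which must be twisted.

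Let then $Z=\{\e_1-\e_2,\dots,\e_{d-1}-\e_d,\e_1+\e_d\}\subset L$. Any other line of $D_d$ would create a cycle of length $3$ or $4$. The remaining lines of $\Phi$ project to vectors $\frac12(\pm1,\dots,\pm1)$, except for one line $z$ in $E_7$ which is orthogonal to $D_6$. Such a vector is joined to an odd number of lines of $Z$. Three or more would create a cycle of length at most $d/3+2<d$. So in $L$ it is joined to exactly one, and up to sign it is
\[
\sigma_a=\tfrac12(1^a,(-1)^{d-a}),\qquad 1\le a\le d .
\]
We call the corresponding lines of $\Phi$ \emph{pendants}. Note that $(\sigma_a,\sigma_b)=(d-2|a-b|)/4$. Since $L$ is full, it contains a pendant $p$.

In $E_6$ there are five pendants. Two of them are joined exactly when $|a-b|$ is $2$ or $3$. With $Z$ they form the Petersen graph.

In $E_7$ the pendants are $\sigma_a\pm z/2$, with $a$ of a fixed parity. Two pendants in $L$ must be orthogonal, since otherwise there is a cycle of length $3$ or $5$. The two pendants with the same $a$ are not orthogonal. For each of the other two values of $a$, exactly one pendant is orthogonal to $p$. So $L$ lies in the set formed by $Z$, three pendants and $z$.

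In $E_8$ the pendants are $\sigma_a$, with $a$ of a fixed parity. Those with $|a-b|=2$ or $6$ are joined and would create a cycle of length $5$. So $L$ lies in the set formed by $Z$, $p$ and the opposite pendant.

In each case $L$ lies in a set $L(Z,p)$ of ten lines. All pairs $(Z,p)$ are conjugate under $W$. Indeed, the subsystems $D_d$ are conjugate, and signed permutations act transitively on the twisted $d$-gons in $D_d$. The rotation $\e_1\mapsto\e_2\mapsto\dots\mapsto\e_d\mapsto-\e_1$ preserves $Z$ and is not in $W(D_d)$, so $W(D_d)$ is already transitive. The square of the rotation lies in $W(D_d)$ and, together with $s_z$ in type $E_7$, acts transitively on the pendants.

It now suffices to find ten coherent lines containing $\Laff$. Such a set is not a tree, so it equals some $L(Z,p)$. Then every $L(Z,p)$ is coherent, contains a conjugate of $\Laff$ and has the stated graph. We start from Proposition \ref{affine} and apply Lemma \ref{add}. Let $0$ denote the affine node.

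In $E_6$ we have $\Omega_2=\Phi$, and the odd nodes of any $A_5$ are $1,3,5$. The affine diagram has three induced paths with five vertices. Their highest roots are three new lines, joined to the three different pairs of end vertices.

In $E_7$, in the coordinates of any $A_7$ and modulo $(1^8)$, the $576$ weights in $\Omega_2$ are $\pm2\e_a$ and $\pm(\e_a+\e_b+\e_c-\e_h)$ with distinct indices. So the odd nodes of $A_7$ lie in $\{1,3,5,7\}$. The path $0,1,3,4,5,6,7$ gives a new line $\xi$, joined to $0$, $7$ and $2$. The path $1,3,4,2,\xi,7,6$ then gives a tenth line.

In $E_8$, in the coordinates of $D_8$, the weights in $\Omega_2$ have square length $8$ and are signed permutations of
\[
(2,1^4,0^3),\qquad(1^8),\qquad\tfrac12(5,1^7),\qquad\tfrac12(3^3,1^5).
\]
So the odd nodes of $D_8$ lie in $\{1,3,5,7,8\}$, which is a colour class. The highest root of the subdiagram $D_8$ of the affine diagram is a tenth line. \qed

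\subsection{Proof of Theorem \ref{main1} (2)}
The sets $\Laff$ and the M\"obius sets were treated in Proposition \ref{affine} and \S\ref{classical}. If $\omega_i$ is minuscule, then coherent rays act by nonnegative matrices in the basis $(v_\gamma)$, and positivity is clear. There remain $(E_6,2)$ and $(E_7,2)$. We construct an invariant cone in $V=V_2$.

The weights of $V$ outside $\Omega_2$ form one orbit $\Omega'$, namely $\{0\}$ for $E_6$ and $\Omega_7$ for $E_7$. Their square length is $(\omega_2,\omega_2)-2$. For $\mu\in\Omega'$, let $\Phi_\mu$ be the set of roots orthogonal to $\mu$. It has type $E_6$, and $\mu+\Phi_\mu\subset\Omega_2$. Call a ray with root in $\Phi_\mu$ \emph{$\mu$-coherent} if it satisfies the coherence condition for all $\gamma\in\mu+\Phi_\mu$. Let $K_\mu$ be the convex cone spanned by the vectors $ev_{\mu-\alpha}$, where $\alpha\in\Phi_\mu$ and $e\in\g_\alpha$ spans a $\mu$-coherent ray.

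(a) \emph{If $\beta\in\Phi_\mu$ and $e'\in\g_\beta$ spans a $\mu$-coherent ray, then $e'K_\mu\subset\R_{\ge0}v_{\mu+\beta}$.}

Consider a generator $ev_{\mu-\alpha}$. If $f$ spans the transposed ray, then $fv_{\mu+\alpha}$ is a positive multiple of this generator. So we may assume that $(\alpha,\beta)\ge0$. If $\beta=\alpha$, then (a) is the definition of coherence. Otherwise $e$ and $e'$ commute, so $e'ev_{\mu-\alpha}=ee'v_{\mu-\alpha}$. This vanishes if $(\alpha,\beta)=0$. If $(\alpha,\beta)=1$, it is a positive multiple of $v_{\mu+\beta}$, by coherence at $\mu-\alpha$ and at $\mu-\alpha+\beta$. This proves (a).

Let $K=\sum_\gamma\R_{\ge0}v_\gamma+\sum_\mu K_\mu$, and let $e\in\g_\alpha$ span a coherent ray. We show that $eK\subset K$.

For $\gamma\in\Omega_2$ we have $(\gamma,\alpha)\ge-2$. If $(\gamma,\alpha)\ge-1$, then $ev_\gamma\in K$ by coherence. If $(\gamma,\alpha)=-2$, then $\mu=\gamma+\alpha$ lies in $\Omega'$ and is orthogonal to $\alpha$, so $ev_\gamma\in K_\mu$.

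For $\mu\in\Omega'$ we have $|(\mu,\alpha)|\le1$. If $(\mu,\alpha)=0$, use (a). If $(\mu,\alpha)=1$, then $\mu+\alpha$ is not a weight, so $eK_\mu=0$. Let $(\mu,\alpha)=-1$ and $n=\exp(e)\exp(-f)\exp(e)$, where $[e,f]=\alpha^\vee$. Since $\mu-\alpha$ is not a weight, $n$ agrees with $e$ on the weight space of $\mu$. Every $\gamma\in\mu+\Phi_\mu$ satisfies $(\gamma,\alpha)\le0$, so $nv_\gamma\in\R_{>0}v_{s_\alpha\gamma}$. Hence $\Ad(n)$ takes $\mu$-coherent rays to $(\mu+\alpha)$-coherent rays, and $eK_\mu=nK_\mu\subset K_{\mu+\alpha}$.

Thus $K$ is stable under $T_{>0}$ and under the exponentials of all coherent rays. The coefficient of each $v_\gamma$ is nonnegative on $K$. So all the $\Delta_{\gamma\delta}$ are nonnegative on the monoid. \qed

\section{Conjugacy classes}

\subsection{Proof of Theorem \ref{main2}}\label{converse}
The implication (1)$\Rightarrow$(2) is Lusztig's theorem \cite[\S9]{Lu19}, and (2)$\Rightarrow$(3) is clear. Assume (3). Write $S=G_\Sigma$ and let $L$ be the set of lines of $\Sigma$. By Theorem \ref{PF}, the rays of $\Sigma$ and their transposes are coherent for a sign system on $\Omega_i$ and also for one on $\Omega_j$.

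If $\Phi$ has type $A_2$, then $L\subset\Laff$. Otherwise one of $i,j$ is not an end node. By Theorem \ref{main1} (1), we may then assume that $L\subset\Laff$ or that $L$ is the M\"obius set.

The M\"obius set is a twisted cycle with $\Psi=\Phi$. One of $i,j$ does not have the colour of the spin nodes, so Lemma \ref{cycle} excludes this case. The case $L=\Laff$ is also impossible. By \S\ref{highest}(a), the ray on the highest root would have to be both $\sr_i$ and $\sr_j$, and these are opposite by \S\ref{highest}(b).

So $L$ is a full proper subset of $\Laff$, and its lines are those of a base of $\Phi$. These roots are linearly independent and $\Sigma$ generates $\g$ together with $\ft$. Hence $\Sigma$ contains a ray for each of these roots and for each of their negatives. By coherence, the two rays on a line are transposes of each other. Thus $\Sigma$ is the pattern of a weak pinning. \qed

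\subsection{The two affine monoids}
Let $J\subset I$ be a colour class. The rays $\sr_j$ of \S\ref{highest}, taken for $\Psi=\Phi$ and the given pinning, are the same for all $j\in J$. Adjoin this ray and its transpose to the pattern of the pinning, and let $G^J_{\ge0}\supset G_{\ge0}$ be the resulting monoid. By Proposition \ref{affine}, its pattern is $j$-positive for every $j\in J$. It is not $j$-positive for any $j\notin J$, so $G_{\ge0}$ is never a maximal Loewner monoid. Theorem \ref{PF} gives:

(a) \emph{If $g$ is an interior point of $G^J_{\ge0}$, then its hyperbolic part is conjugate to a dominant element $t\in T_{>0}$ with $\alpha_j(t)>1$ for all $j\in J$. Hence the elliptic and unipotent parts of $g$ lie in a Levi subgroup whose root system is a product of copies of $A_1$.}

For $SL_n$ this is the grouping of eigenvalues in pairs which is familiar from cyclic feedback systems \cite{MPS}.

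\subsection{The remaining case}\label{open}
Let $\Phi$ be of type $E_8$, and let $L$ be the set of ten lines in Theorem \ref{main1} (1)(f). A full subset of $L$ which omits a vertex of the octagon is a tree, so its pattern is $2$-positive by Proposition \ref{affine}. The only patterns left undecided by this paper are therefore the subpatterns of $\Sigma_2(L)$ whose lines include the whole octagon. The representation $V_2$ of $E_8$ has five orbits of weights, and our construction of an invariant cone, which handles two, does not apply.

\begin{conjecture}
In type $E_8$, the pattern $\Sigma_2(L)$ is $2$-positive.
\end{conjecture}

If this holds, then in every simply laced type a pattern generates a proper closed submonoid exactly when its rays are coherent for a sign system in some fundamental representation. We have proved this statement in all types other than $E_8$.

\end{document}
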